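\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Clausen's identity for arbitrary parameters,\\ and determinants of matrix Gauss functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\hpar}[3]{\!\left(\left.\genfrac{}{}{0pt}{}{#1}{#2}\right|#3\right)}
\newcommand{\hpg}[5]{{}_{#1}{\rm F}_{#2}\hpar{#3}{#4}{#5}}
\newcommand{\hpgo}[2]{{}_{#1}{\rm F}_{#2}}
\newcommand{\Fa}{F^{2:1;1}_{1:1;1}}
\newcommand{\Fb}{F^{1:2;2}_{2:0;0}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Vid\=unas generalized the identities of Clausen and Chaundy by means of two double hypergeometric series. Each series has seven parameters, of which three remain free in his results. We free six of them: both series are determinants of solutions of a $2\times2$ matrix hypergeometric equation. As a consequence, his variation of Clausen's identity is extended from $c=a+b+n+\frac12$ to the square of a general Gauss function. With all seven parameters free we obtain an expansion in determinants. For generic parameters, we prove that a finite expression by solutions of lower order equations exists exactly when one linear form in the parameters is an integer.
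\end{abstract}

\section{Introduction}

In 1828 Clausen \cite{Cla} proved that
\begin{equation}\label{clausen}
\hpg21{a,\;b}{a+b+\frac12}{z}^2=\hpg32{2a,\,2b,\,a+b}{2a+2b,\,a+b+\frac12}{z}.
\end{equation}
Vid\=unas \cite{Vid} extended this formula, and a companion formula of Chaundy \cite{Cha}, with the help of the Kamp\'e de F\'eriet series
\begin{align*}
\Fa\hpar{a;\,b;\,p_1,p_2}{c;\,q_1,q_2}{x,y}
&=\sum_{i,j\ge0}\frac{(a)_{i+j}(b)_{i+j}(p_1)_i(p_2)_j}{(c)_{i+j}(q_1)_i(q_2)_j\,i!\,j!}\,x^iy^j,\\
\Fb\hpar{a;\,p_1,p_2;\,q_1,q_2}{b;\;c}{x,y}
&=\sum_{i,j\ge0}\frac{(a)_{i+j}(p_1)_i(q_1)_i(p_2)_j(q_2)_j}{(b)_{i+j}(c)_{i+j}\,i!\,j!}\,x^iy^j.
\end{align*}
He showed that four univariate specializations of these series solve the symmetric square of Euler's hypergeometric equation. From this he deduced
\begin{multline}\label{V1}
\hpg21{a,\,b}{c}{z}\hpg21{1-a,\,1-b}{2-c}{z}=(1-z)^{-1/2}\\
\times\Fb\hpar{\frac12;\,a-b+\frac12,\,a+b-c+\frac12;\,b-a+\frac12,\,c-a-b+\frac12}{c;\;2-c}{z,\frac z{z-1}}
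\end{multline}
and, for integers $n\ge0$ and with the sum cut off at $j=n$,
\begin{multline}\label{V2}
\hpg21{a,\;b}{a+b+n+\frac12}{z}^2=\frac{(\frac12)_n(a+b+\frac12)_n}{(a+\frac12)_n(b+\frac12)_n}\\
\times\Fa\hpar{2a;\,2b;\,a+b+n,\,-n}{a+b+\frac12;\,2a+2b+2n,\,-2n}{z,1-z}.
\end{multline}
For general $c$, the corresponding $\Fa$ series is a combination of three local solutions at $z=0$, and one of the three coefficients is given in \cite{Vid2}. Karp and Shukla \cite{KS} recently wrote the square in \eqref{V2} as a polynomially perturbed $\hpgo32$ series; they too assume $c=a+b+n+\frac12$. For general $c$ there is an expansion of a different kind in \cite{Cha}, with terminating $\hpgo43(1)$ sums as Taylor coefficients.

We remove the restriction on $c$ in \eqref{V2}, and we determine how far identities like \eqref{V1} extend among the seven parameters of the double series. For both purposes we replace a product of two Gauss functions by the determinant of one matrix Gauss function.

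Throughout, $A,B,C$ are complex numbers and $P,Q,S$ are complex $2\times2$ matrices with $S=P+Q$. The matrices need not commute. A scalar in a matrix expression stands for a multiple of the identity. Consider the equation
\begin{equation}\label{ode}
z(1-z)\,f''+\big(S-(A+1+P)\,z\big)f'-AP\,f=0
\end{equation}
for a function $f$ with values in $\CC^2$. It is a case of Tirao's matrix hypergeometric equation \cite{Tir}. If no eigenvalue of $S$ lies in $\ZZ_{\le0}$, it is solved in $|z|<1$ by the columns of
\[
\hpg21{A,\,P}{S}{z}=\sum_{n\ge0}\frac{(A)_n}{n!}\,M_nz^n,\qquad M_0=1,\quad (S+n)M_{n+1}=(P+n)M_n.
\]
The following three theorems are proved in Sections \ref{sec:det}, \ref{sec:square} and \ref{sec:sharp}.

\begin{theorem}\label{th:det}
Let $p_1,q_1$ be the eigenvalues of $P$, let $p_2,q_2$ be those of $Q$, and let $B,C$ be those of $S$.

{\rm(i)} If $B,C\notin\ZZ_{\le0}$, then near $z=0$
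\begin{equation}\label{det1}
\det\hpg21{A,\,P}{S}{z}=(1-z)^{-A}\,\Fb\hpar{A;\,p_1,p_2;\,q_1,q_2}{B;\;C}{z,\frac z{z-1}}.
\end{equation}

{\rm(ii)} Suppose that $\re A<1$ and that none of $2-B$, $1+p_2-A$, $2+p_2-B$, $1+C-B$, $1+p_2-q_2$ lies in $\ZZ_{\le0}$. Let $Sv=Bv$ and $Qw=p_2w$. Let
\[
f_0=z^{1-B}\big(v+O(z)\big),\qquad f_1=(1-z)^{p_2-A}\big(w+O(1-z)\big)
\]
be the corresponding Frobenius solutions of \eqref{ode} at $0$ and $1$. Then for $0<z<1$
\begin{multline}\label{det2}
\det(f_0,f_1)=\det(v,w)\,\frac{\Gamma(2-B)\,\Gamma(1+p_2-A)}{\Gamma(1-A)\,\Gamma(2+p_2-B)}\;z^{1-B}(1-z)^{p_2-A}\\
\times\Fa\hpar{1+p_1+p_2-B;\,1+q_1+p_2-B;\,1+A-B,\,p_2}{2+p_2-B;\;1+C-B,\;1+p_2-q_2}{z,1-z},
\end{multline}
and the series converges absolutely.
\end{theorem}

The six eigenvalues are subject only to the trace relation $B+C=p_1+q_1+p_2+q_2$. Any six numbers satisfying it are realized by
\begin{equation}\label{normal}
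S=\begin{pmatrix}B&\xi\\0&C\end{pmatrix},\qquad Q=\begin{pmatrix}q_2&0\\ \eta&p_2\end{pmatrix},\qquad \xi\eta=p_1q_1-(B-q_2)(C-p_2).
\end{equation}
So each of \eqref{det1} and \eqref{det2} has six free parameters. Write
\[
\alpha=a-b,\qquad\beta=c-a-b,\qquad\gamma=1-c.
\]
The setting of \cite{Vid} is the three-parameter case
\begin{equation}\label{Vcase}
A=\tfrac12,\quad (B,C)=(2-c,\,c),\quad(p_1,q_1)=(\tfrac12+\alpha,\tfrac12-\alpha),\quad(p_2,q_2)=(\tfrac12-\beta,\tfrac12+\beta).
\end{equation}
We show in Section \ref{sec:deqs} that the determinants factor in this case, so that \eqref{det1} becomes \eqref{V1}. The same case of \eqref{det2} leads to the next theorem, in which
\[
K(a,b,c;z)=\frac{\Gamma(a+\frac12)\Gamma(b+\frac12)}{\Gamma(\frac12)\Gamma(a+b+\frac12)}\,
\Fa\hpar{2a;\,2b;\,c-\frac12,\,a+b-c+\frac12}{a+b+\frac12;\,2c-1,\,2a+2b-2c+1}{z,1-z}.
\]

\begin{theorem}\label{th:square}
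For $0<z<1$ we have
\begin{equation}\label{prod}
K(a,b,c;z)=\hpg21{a,\,b}{c}{z}\hpg21{a,\,b}{1-\beta}{1-z}
\end{equation}
and
\begin{multline}\label{twoterm}
\hpg21{a,\,b}{c}{z}^2=\frac{\Gamma(c)\Gamma(\beta)}{\Gamma(c-a)\Gamma(c-b)}\,K(a,b,c;z)\\
+\frac{\Gamma(c)\Gamma(-\beta)}{\Gamma(a)\Gamma(b)}\,(1-z)^{2\beta}K(c-a,c-b,c;z).
\end{multline}
In the whole disc $|z|<1$ we have
\begin{multline}\label{barnes}
\hpg21{a,\,b}{c}{z}^2=\frac{2^{3-2c}\,\Gamma(c)\cos\pi\beta}{\Gamma(a)\Gamma(b)\Gamma(c-a)\Gamma(c-b)}\\
\times\frac1{2\pi{\rm i}}\int_{-{\rm i}\infty}^{{\rm i}\infty}
\frac{\Gamma(2a+s)\Gamma(2b+s)\Gamma(\frac12-\beta+s)\Gamma(2\beta-s)\Gamma(-s)}{\Gamma(a+b+\frac12+s)}\\
\times\hpg32{2a+s,\,2b+s,\,c-\frac12}{a+b+\frac12+s,\;2c-1}{z}(1-z)^s\,ds.
\end{multline}
The contour leaves the poles of $\Gamma(2\beta-s)\Gamma(-s)$ on its right and those of the other three numerator factors on its left. Each identity holds for all complex $a,b,c$ for which its terms are defined. For \eqref{barnes} this means that such a contour exists and $2c-1\notin\ZZ_{\le0}$.
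\end{theorem}

The excluded parameter values are reached by limits. In particular, the limit $\beta\to n+\frac12$ of \eqref{barnes} is exactly \eqref{V2}; see Section \ref{sec:var}.

It remains to ask whether the trace relation can be dropped. For arbitrary parameters with $B,C\notin\ZZ_{\le0}$, put
\[
H(z)=\Fb\hpar{A;\,p_1,p_2;\,q_1,q_2}{B;\;C}{z,\frac z{z-1}},\qquad \eps=B+C-p_1-q_1-p_2-q_2.
\]
Let $d(H)$ be the least $d$ such that $H$ is a rational expression in algebraic functions and in solutions of homogeneous linear differential equations of order at most $d$ with algebraic coefficients. A formula by Gauss functions with algebraic arguments gives $d(H)\le2$. A formula by solutions of equations \eqref{ode} gives $d(H)\le4$.

\begin{theorem}\label{th:sharp}
{\rm(i)} Choose $P,Q,S$ with the eigenvalues $(p_1,q_1)$, $(p_2,q_2+\eps)$ and $(B,C)$, respectively. Then near $z=0$
\begin{equation}\label{seven}
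H(z)=(1-z)^A\sum_{k\ge0}\frac{(\eps)_k(A)_k(p_2)_k}{(B)_k(C)_k\,k!}\,z^k\,\det\hpg21{A+k,\,P}{S+k}{z}.
\end{equation}

{\rm(ii)} Let $\eps$ be any complex number, and let $A,B,p_1,q_1,p_2,q_2$ be algebraically independent over $\QQ(\eps)$. Then $H$ satisfies an irreducible equation of order $6$ over $\CC(z)$, and
\[
d(H)=4\quad\text{if }\eps\in\ZZ,\qquad\qquad d(H)=6\quad\text{if }\eps\notin\ZZ.
\]
\end{theorem}

Thus, for generic parameters, the trace relation is necessary up to an integer for any finite formula like \eqref{det1}. Moreover, the matrix function in \eqref{det1} cannot be replaced by scalar $\hpgo21$ or $\hpgo32$ functions. Some genericity assumption is needed, since $H$ is a $\hpgo32$ series when $p_2=0$. We do not classify the exceptional parameter values.

\section{Variations of the formulas}\label{sec:var}

The substitutions $z\mapsto1-z$ and $z\mapsto1/z$ show that \eqref{ode} also has the matrix solutions
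\[
\hpg21{A,\;P}{1+A-Q}{1-z},\qquad z^{-A}\,\hpg21{A,\;1+A-S}{1+A-P}{\frac1z}.
\]
Put $p_0=1+A-B$ and $q_0=1+A-C$. By \eqref{det1}, the two determinants are
\begin{gather}
z^{-A}\,\Fb\hpar{A;\,p_1,p_0;\,q_1,q_0}{1+A-p_2;\;1+A-q_2}{1-z,1-\frac1z},\label{det3}\\
z^{-A}(z-1)^{-A}\,\Fb\hpar{A;\,p_0,p_2;\,q_0,q_2}{1+A-p_1;\;1+A-q_1}{\frac1z,\frac1{1-z}}.\label{det4}
\end{gather}
The series in \eqref{det2}, \eqref{det1}, \eqref{det3} and \eqref{det4} are six-parameter versions of the four series in \cite[Theorem 1.1]{Vid}.

For diagonal matrices, \eqref{det1} reads
\[
\hpg21{a,\,b}{c}{z}\hpg21{a,\,b'}{c'}{z}=(1-z)^{-a}\,\Fb\hpar{a;\,b,\,c-b;\,b',\,c'-b'}{c;\;c'}{z,\frac z{z-1}}.
\]
We do not claim this commutative case as new. It is the factorization of a double Dirichlet average in the sense of Carlson \cite{Car}.

If $S-P$ is singular, we may take $p_2=0$. So every $\hpgo32$ series is a determinant:
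\[
\hpg32{A,\,p_1,\,q_1}{B,\;C}{z}=(1-z)^A\det\hpg21{A,\,P}{S}{z}.
\]

For $3\times3$ matrices the determinant is no longer a function of the eigenvalues. Take $P=\diag(0,1,2)$, and take $Q=\diag(1,2,0)$ or $Q=\diag(2,0,1)$. The spectra of $P,Q,S$ are the same in both cases. But the coefficient $A\operatorname{tr}(S^{-1}P)$ of $z$ equals $4A/3$ in one case and $5A/3$ in the other.

When $a$ is a negative integer, \eqref{prod} is a series form of the diagonal case of the Dijksma--Koornwinder product formula for Jacobi polynomials \cite{DK}. In general, the right-hand side of \eqref{prod} is the product that appears in Bailey's reduction of Appell's $F_4(z^2,(1-z)^2)$; see \cite{Bai,Vid2}.

To recover \eqref{V2}, fix general $a,b$ and let $\beta\to n+\frac12$ in \eqref{barnes}. The poles of $\Gamma(\frac12-\beta+s)$ pinch the contour against $s=0,1,\dots,n$. Move the contour to the right of these $n+1$ points. The new integral stays bounded, so its product with $\cos\pi\beta$ tends to $0$. By \eqref{residues} below, the residues contribute the first term of \eqref{twoterm} with the sum cut off at $j=n$. At $\beta=n+\frac12$ the constant in front of this sum is
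\[
\frac{\Gamma(c)\Gamma(\beta)}{\Gamma(c-a)\Gamma(c-b)}\cdot\frac{\Gamma(a+\frac12)\Gamma(b+\frac12)}{\Gamma(\frac12)\Gamma(a+b+\frac12)}
=\frac{(\frac12)_n(a+b+\frac12)_n}{(a+\frac12)_n(b+\frac12)_n}.
\]
This is \eqref{V2}, and $n=0$ gives \eqref{clausen}.

\section{The differential equations}\label{sec:deqs}

\paragraph{The symmetric square case.}
Write \eqref{ode} as
\[
f''+Ef'+\frac{AP}{z(z-1)}\,f=0,\qquad E=\frac Sz+\frac{1+A-Q}{z-1}.
\]
Let $U$ be an invertible matrix solution of $U'=-\frac12EU$. The substitution $f=Ug$ gives
\[
g''+U^{-1}IU\,g=0,\qquad I=\frac{AP}{z(z-1)}-\frac{E'}2-\frac{E^2}4.
\]
Assume \eqref{Vcase}. Then $P_0=P-\frac12$, $Q_0=Q-\frac12$ and $S_0=S-1$ have trace zero, and their squares are the scalars $\alpha^2,\beta^2,\gamma^2$. Since $P_0=S_0-Q_0$, we have $S_0Q_0+Q_0S_0=\beta^2+\gamma^2-\alpha^2$. Hence
\[
E^2=\frac{1+2S_0+\gamma^2}{z^2}+\frac{1-2Q_0+\beta^2}{(z-1)^2}+\frac{2+2P_0+\alpha^2-\beta^2-\gamma^2}{z(z-1)}.
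\]
All non-scalar terms of $I$ cancel, and
\[
I=\frac{1-\gamma^2}{4z^2}+\frac{1-\beta^2}{4(z-1)^2}+\frac{\beta^2+\gamma^2-\alpha^2-1}{4z(z-1)}.
\]
So $g''+Ig=0$ is the normal form of Euler's equation with the parameters $a,b,c$. The solutions of \eqref{ode} are therefore spanned by the products
\begin{equation}\label{factor}
f=z^{c/2}(1-z)^{(1-\beta)/2}\,y(z)\,u(z),
\end{equation}
where the scalar $y$ solves Euler's equation and the vector $u$ solves $u'=-\frac12Eu$. This factorization is a relative of the Cayley--Orr identities \cite{BC}.

By Liouville's formula, the determinant of two such vectors $u$ is a constant multiple of $1/(z(1-z))$. Hence the determinant of any two solutions of \eqref{ode} equals $z^{c-1}(1-z)^{-\beta}$ times a solution of the symmetric square of Euler's equation. Given Theorem \ref{th:det}, this recovers the statement of \cite[Theorem 1.1]{Vid} for its four series. For general $c$, the only function of this form that is holomorphic at $0$ with value $1$ is
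\[
(1-z)^{-\beta}\,\hpg21{a,\,b}{c}{z}\hpg21{1+a-c,\,1+b-c}{2-c}{z}.
\]
By Euler's transformation, this is the left-hand side of \eqref{V1}. So \eqref{det1} implies \eqref{V1}.

\paragraph{A system of rank six.}
Now let all seven parameters of $H$ be arbitrary. Keep $p_0=1+A-B$ and $q_0=1+A-C$, and put
\begin{gather*}
(n_0,n_1,n_2)=(-A-i-j,\;i,\;j),\qquad(u_0,u_1,u_2)=(-z,\;1,\;z-1),\\
\sigma_\nu=p_\nu+q_\nu,\qquad g_\nu=(n_\nu+p_\nu)(n_\nu+q_\nu)\qquad(\nu=0,1,2).
\end{gather*}
Then $\sum n_\nu=-A$, $\sum u_\nu=0$ and $\sum\sigma_\nu=2A+2-\eps$. Below, $(\lambda,\mu,\nu)$ is any permutation of $(0,1,2)$.

Let $h_{ij}$ be the general term of the double series $z^AH(z)$. For a polynomial $\phi(i,j)$, write $\langle\phi\rangle=\sum\phi(i,j)\,h_{ij}$. We have
\begin{align*}
(i+1)(B+i+j)(C+i+j)\,h_{i+1,j}&=z\,(A+i+j)(p_1+i)(q_1+i)\,h_{ij},\\
(j+1)(B+i+j)(C+i+j)\,h_{i,j+1}&=\tfrac z{z-1}\,(A+i+j)(p_2+j)(q_2+j)\,h_{ij},
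\end{align*}
and consequently
\[
(i+1)(p_2+j)(q_2+j)\,h_{i+1,j}=(z-1)(j+1)(p_1+i)(q_1+i)\,h_{i,j+1}.
\]
Summing these three relations over $i,j$ gives
\begin{equation}\label{rel}
\langle g_\lambda n_\mu\rangle/u_\lambda=\langle g_\mu n_\lambda\rangle/u_\mu .
\end{equation}
These relations correspond to the three partial differential equations in \cite[Section 3]{Vid}.

Let $\Pi$ be the six-dimensional space of polynomials in $i,j$ of degree at most $2$. It has the basis $1,\,n_1,\,n_2,\,n_0n_1,\,n_0n_2,\,n_1n_2$. Define linear operators $R_0,R_1,R_2$ on $\Pi$ by $R_\nu\phi=n_\nu\phi$ if $\deg\phi\le1$, and
\begin{align*}
R_\lambda(n_\lambda n_\mu)&=(n_\lambda^2-g_\lambda)\,n_\mu=-(\sigma_\lambda n_\lambda+p_\lambda q_\lambda)\,n_\mu,\\
R_\nu(n_\lambda n_\mu)&=n_\nu n_\lambda n_\mu+g_\lambda n_\mu+g_\mu n_\lambda=(-A-R_\lambda-R_\mu)(n_\lambda n_\mu).
\end{align*}
We claim that
\begin{equation}\label{system}
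d\langle\phi\rangle=-\sum_{\kappa=0}^2\langle R_\kappa\phi\rangle\,\frac{du_\kappa}{u_\kappa}\qquad(\phi\in\Pi).
\end{equation}
Termwise differentiation gives this formula with $n_\kappa\phi$ in place of $R_\kappa\phi$. That settles the case $\deg\phi\le1$. For $\phi=n_\lambda n_\mu$, the two expressions differ by the common value in \eqref{rel} times $du_0+du_1+du_2=0$.

So \eqref{system} is a Fuchsian system of rank $6$ for a function with values in the dual of $\Pi$, and $z^AH=\langle1\rangle$ is a coordinate of a solution. The matrices of the $R_\nu$ are polynomial in the parameters, with rational coefficients.

The operator $R_\nu$ preserves the plane spanned by $n_\lambda,n_\nu n_\lambda$ and the plane spanned by $n_\mu,n_\nu n_\mu$. On each of them it has the eigenvalues $-p_\nu,-q_\nu$. Modulo these planes, it multiplies $1$ by $-A$ and $n_\lambda n_\mu$ by $\sigma_\lambda+\sigma_\mu-A$. Hence the eigenvalues of $-R_\nu$ are
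\begin{equation}\label{exponents}
p_\nu,\quad p_\nu,\quad q_\nu,\quad q_\nu,\quad A,\quad \sigma_\nu-A+\eps-2.
\end{equation}
For $\nu=0$ and $\nu=2$ these are the local exponents at $z=0$ and $z=1$. Since $R_0+R_2=-R_1-A$, the exponents at $z=\infty$ are the numbers \eqref{exponents} with $\nu=1$, each decreased by $A$.

\section{Proof of Theorem \ref{th:det}}\label{sec:det}

In both parts, the coefficients of the double series arise as determinants of $2\times2$ moment matrices. That such determinants are products of gamma functions is an instance of a general principle \cite{LS}. Here we verify it directly.

\paragraph{Part (i).}
Let $L$ be the linear map from $\CC[s]$ to $2\times2$ matrices with $L(s^n)=M_n$. For every polynomial $\phi$,
\[
L\big(s(1-s)\phi'\big)+P\,L\big((1-s)\phi\big)-Q\,L(s\phi)=0,
\]
because for $\phi=s^n$ this is the recurrence defining $M_n$. Put $L_{ij}=L\big(s^i(1-s)^j\big)$. The choice $\phi=s^i(1-s)^j$ gives $(P+i)L_{i,j+1}=(Q+j)L_{i+1,j}$. Together with $L_{ij}=L_{i+1,j}+L_{i,j+1}$, this yields
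\[
(S+i+j)\,L_{i+1,j}=(P+i)\,L_{ij},\qquad(S+i+j)\,L_{i,j+1}=(Q+j)\,L_{ij}.
\]
Taking determinants, we obtain
\begin{equation}\label{moments}
\det L_{ij}=\frac{(p_1)_i(q_1)_i(p_2)_j(q_2)_j}{(B)_{i+j}(C)_{i+j}}.
\end{equation}

Let $e_1,e_2$ be the standard basis of $\CC^2$. Define a linear functional $\Lambda$ on $\CC[s,t]$ by
\[
\Lambda\big(\phi(s)\psi(t)\big)=\det\big(L(\phi)e_1,\,L(\psi)e_2\big).
\]
Then $\Lambda\big(\phi(s)\phi(t)\big)=\det L(\phi)$. Extend $L$ and $\Lambda$ coefficientwise to formal power series in $z$. The elementary identity
\[
\frac{(1-zs)(1-zt)}{1-z}=1-z\,st-\frac z{z-1}\,(1-s)(1-t)
\]
gives, in $\CC[s,t][[z]]$,
\[
(1-zs)^{-A}(1-zt)^{-A}=(1-z)^{-A}\sum_{i,j\ge0}\frac{(A)_{i+j}}{i!\,j!}\,z^i\Big(\frac z{z-1}\Big)^{j}s^i(1-s)^j\,t^i(1-t)^j.
\]
Apply $\Lambda$. The matrix $L\big((1-zs)^{-A}\big)$ is the matrix Gauss function, so \eqref{moments} gives \eqref{det1} as an identity of formal power series. Both sides converge near $z=0$.

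\paragraph{Part (ii).}
We start with convergence. With $N=i+j$, the general term of an $\Fa$ series at $(z,1-z)$ is
\begin{equation}\label{term}
\frac{(a)_N(b)_N}{(c)_N\,N!}\cdot\frac{(p_1)_i}{(q_1)_i}\cdot\frac{(p_2)_j}{(q_2)_j}\cdot\binom Ni z^i(1-z)^j,
\end{equation}
where the letters are those of its definition. The three quotients grow at most like powers of $N$. For $0<z<1$, the binomial weights with $|i-Nz|>\frac12N\min(z,1-z)$ have an exponentially small sum. So the absolute values of the terms with $i+j=N$ add up to $O(N^\tau)$, where $\tau=\re(a+b-c-1+p_1-q_1+p_2-q_2)$. For the series in \eqref{det2} we get $\tau=\re A-2<-1$. That series therefore converges absolutely, and locally uniformly in the parameters.

If $v,w$ are linearly dependent, so are $f_0,f_1$, and both sides of \eqref{det2} vanish. Otherwise, $S$ and $Q$ have the shape \eqref{normal} in the basis $v,w$. Both sides are then holomorphic in $A,B,C,p_2,q_2,\xi,\eta$ on the connected domain described in the theorem. (The right-hand side is symmetric in $p_1,q_1$.) We may therefore assume in addition that $\re(1+A-B)>0$ and $\re p_2>0$.

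Let $V_0,V_1$ be the vector solutions of
\begin{equation}\label{Vsys}
V'=\left(\frac{B-S}s+\frac{p_2-Q}{1-s}\right)V
\end{equation}
that are holomorphic at $s=0$ and $s=1$ respectively, with $V_0(0)=v$ and $V_1(1)=w$. They exist because $1+C-B$ and $1+p_2-q_2$ are not in $\ZZ_{\le0}$. Put $W_k=s^{A-B}(1-s)^{p_2-1}V_k$. We claim that
\begin{align}
f_0(z)&=\frac{\Gamma(2-B)}{\Gamma(1+A-B)\Gamma(1-A)}\int_0^zW_0(s)\,(z-s)^{-A}\,ds,\label{int0}\\
f_1(z)&=\frac{\Gamma(1+p_2-A)}{\Gamma(p_2)\Gamma(1-A)}\int_z^1W_1(t)\,(t-z)^{-A}\,dt.\label{int1}
\end{align}
Indeed, write $W_0=\sum w_ns^{A-B+n}$ and $f_0=\sum v_nz^{1-B+n}$, so that $w_0=v_0=v$. Equations \eqref{Vsys} and \eqref{ode} give
\begin{align*}
(S-B+n)\,w_n&=(P-B+n)\,w_{n-1},\\
(1-B+n)(S-B+n)\,v_n&=(A-B+n)(P-B+n)\,v_{n-1}.
\end{align*}
Hence $v_n=w_n\,(1+A-B)_n/(2-B)_n$, and the beta integral proves \eqref{int0}. The substitution $z\mapsto1-z$ replaces $S$ by $1+A-Q$ in \eqref{ode}, and turns \eqref{int0} into \eqref{int1}.

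Next we use Bailey's variables \cite{Bai}
\[
X=st,\qquad Y=(1-s)(1-t),\qquad dX\wedge dY=(t-s)\,ds\wedge d(1-t).
\]
They are local coordinates at $(s,t)=(0,1)$. So we can expand
\[
D(X,Y)=\frac{\det\big(V_0(s),V_1(t)\big)}{t-s}=\sum_{i,j\ge0}d_{ij}X^iY^j.
\]
Compute $d_{ij}$ by Cauchy's formula on a small torus $|s|=|1-t|=\rho$. The Jacobian cancels $t-s$, and the two integrations separate. Thus $d_{ij}=\det m_{ij}$, where $m_{ij}$ has the columns
\[
\operatorname*{Res}_{s=0}\frac{V_0(s)}{s^{i+1}(1-s)^{j+1}},\qquad-\operatorname*{Res}_{s=1}\frac{V_1(s)}{s^{i+1}(1-s)^{j+1}}.
\]
In particular $m_{00}=(v,w)$. The derivatives of $s^{-i-1}(1-s)^{-j}V_k$ and $s^{-i}(1-s)^{-j-1}V_k$ have zero residue at $s=k$. By \eqref{Vsys}, this means
\begin{align*}
(B-S-i-1)(m_{i+1,j}-m_{ij})+(p_2-Q+j)\,m_{ij}&=0,\\
(B-S-i)\,m_{ij}+(p_2-Q+j+1)(m_{i,j+1}-m_{ij})&=0.
\end{align*}
Equivalently,
\[
(S-B+i+1)\,m_{i+1,j}=(p_2-Q+j+1)\,m_{i,j+1}=(P+p_2-B+1+i+j)\,m_{ij}.
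\]
Taking determinants, we get
\[
d_{ij}=\det(v,w)\,\frac{(1+p_1+p_2-B)_{i+j}(1+q_1+p_2-B)_{i+j}}{(1+C-B)_i\,(1+p_2-q_2)_j\;i!\,j!}.
\]
So $D$ is an Appell $F_4$ series, which converges for $\sqrt{|X|}+\sqrt{|Y|}<1$. The positive part of this domain is the image of $0<s<t<1$ under a real analytic diffeomorphism. By analytic continuation, the expansion of $D$ is valid on all of this part.

Now $(z-s)(t-z)=z(1-z)\big(1-\frac Xz-\frac Y{1-z}\big)$. The rectangle $0<s<z<t<1$ is mapped bijectively onto the triangle $X>0$, $Y>0$, $\frac Xz+\frac Y{1-z}<1$. The determinant of the two integrals in \eqref{int0} and \eqref{int1} therefore equals
\[
\big(z(1-z)\big)^{-A}\iint X^{A-B}\,Y^{p_2-1}\Big(1-\frac Xz-\frac Y{1-z}\Big)^{-A}D(X,Y)\,dX\,dY,
\]
taken over this triangle. By Dirichlet's integral, the term $d_{ij}X^iY^j$ contributes
\[
d_{ij}\;z^{1-B+i}(1-z)^{p_2-A+j}\;\frac{\Gamma(1+A-B+i)\,\Gamma(p_2+j)\,\Gamma(1-A)}{\Gamma(2+p_2-B+i+j)}.
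\]
The integrals of the absolute values are Dirichlet integrals with the real parts of the exponents. They obey the estimate given after \eqref{term}, so termwise integration is justified. Summing, and inserting the constants from \eqref{int0} and \eqref{int1}, we obtain \eqref{det2}.

\section{Proof of Theorem \ref{th:square}}\label{sec:square}

By the estimate after \eqref{term}, both sides of \eqref{prod} and \eqref{twoterm} are holomorphic in $a,b,c$ where they are defined. So we may assume that $a,b,c$ are general.

Take the parameters \eqref{Vcase}, the matrices \eqref{normal}, and $v=e_1$, $w=e_2$. The system $u'=-\frac12Eu$ has Frobenius solutions with the leading terms $z^{(c-2)/2}v$ at $0$ and $(1-z)^{-(1+\beta)/2}w$ at $1$. Insert them in \eqref{factor}, with $y$ equal to the first and the second Gauss function in \eqref{prod}, respectively. The leading terms become $z^{c-1}v$ and $(1-z)^{-\beta}w$, so the resulting solutions are $f_0$ and $f_1$. Hence $\det(f_0,f_1)$ is a constant times $z^{c-1}(1-z)^{-\beta}$ times the product in \eqref{prod}. Under \eqref{Vcase}, the series in \eqref{det2} is the series in $K(a,b,c;z)$. This proves \eqref{prod} up to a factor independent of $z$.

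By analytic continuation, it is enough to find this factor when $\re c<\frac12$ and $\re\beta>\frac12$. Then the second and third quotients in \eqref{term} are $O(N^{1/2-\re c})$ and $O(N^{\re\beta-1/2})$ for all $i,j\le N$. So the terms with $i+j=N$ add up to $O(N^{-3/2})$ uniformly for $0\le z\le1$, and we may let $z\to0$. Watson's sum \cite[Theorem 3.5.5(i)]{AAR} gives, as in \cite{Vid},
\[
K(a,b,c;0)=\frac{\Gamma(1-\beta)\,\Gamma(1-c)}{\Gamma(1+a-c)\,\Gamma(1+b-c)}.
\]
By Gauss's sum \cite[Theorem 2.2.2]{AAR}, the right-hand side of \eqref{prod} has the same limit. This proves \eqref{prod}.

Multiply the connection formula \cite[(2.3.13)]{AAR}
\begin{multline*}
\hpg21{a,\,b}{c}{z}=\frac{\Gamma(c)\Gamma(\beta)}{\Gamma(c-a)\Gamma(c-b)}\,\hpg21{a,\,b}{1-\beta}{1-z}\\
+\frac{\Gamma(c)\Gamma(-\beta)}{\Gamma(a)\Gamma(b)}\,(1-z)^{\beta}\,\hpg21{c-a,\,c-b}{1+\beta}{1-z}
\end{multline*}
by its left-hand side. In the last term, write this factor as $(1-z)^\beta\,\hpgo21(c-a,c-b;c;z)$. Two applications of \eqref{prod} then give \eqref{twoterm}.

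To prove \eqref{barnes}, expand the integrand as $\sum_iT_i(s)\,z^i(1-z)^s$, where
\[
T_i(s)=\frac{(c-\frac12)_i}{(2c-1)_i}\cdot\frac{\Gamma(2a+i+s)\Gamma(2b+i+s)}{\Gamma(a+b+\frac12+i+s)\;i!}\cdot\Gamma(\tfrac12-\beta+s)\Gamma(2\beta-s)\Gamma(-s).
\]
Take the contour vertical outside a bounded set. By Stirling's formula and the inequality $|\Gamma(x)|\le\Gamma(\re x)$ for $\re x>0$, the two quotients are bounded on the contour by a power of $2+i+|s|$. The last three factors decay like $e^{-3\pi|s|/2}$ times a power of $|s|$. For $|z|<1$ we have $(1-z)^s=O(e^{\pi|s|/2})$. So we may integrate termwise, and the integral is holomorphic in $|z|<1$ and, locally, in $a,b,c$. It is therefore enough to consider $0<z<1$ and general $a,b,c$.

For each $i$, the integral of $T_i(s)(1-z)^s$ is a multiple of a Meijer function $G^{2,3}_{3,3}$ with the argument $1-z\in(0,1)$. It can be evaluated by the residues to the right of the contour \cite[\S16.17]{DLMF}. Summed over $i$, the poles $s=j$ with $j=0,1,2,\dots$ contribute
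\begin{multline}\label{residues}
\frac{\Gamma(2a)\Gamma(2b)\Gamma(\frac12-\beta)\Gamma(2\beta)}{\Gamma(a+b+\frac12)}\,
\Fa\hpar{2a;\,2b;\,c-\frac12,\,\frac12-\beta}{a+b+\frac12;\,2c-1,\,1-2\beta}{z,1-z}\\
=\frac{2^{2c-3}\,\Gamma(a)\Gamma(b)\Gamma(\beta)}{\cos\pi\beta}\,K(a,b,c;z),
\end{multline}
by the duplication and reflection formulas. Here $j$ is the second summation index of the series. The shift $s\mapsto s+2\beta$ has the same effect on $T_i(s)$ as the replacement of $(a,b,\beta)$ by $(c-b,c-a,-\beta)$. So the poles $s=2\beta+j$ contribute $(1-z)^{2\beta}$ times \eqref{residues} with this replacement. Multiplying the two contributions by the constant in \eqref{barnes}, we get the right-hand side of \eqref{twoterm}. This proves \eqref{barnes}.

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

\paragraph{Part (i).}
The Chu--Vandermonde sum gives
\[
(q_2)_j=\sum_{k=0}^j(-1)^k\binom jk(\eps)_k\,(q_2+\eps+k)_{j-k}.
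\]
The absolute values of the terms add up to at most $2^j(|\eps|+|q_2+\eps|)_j$. Substitution into $H$ therefore produces a triple series that converges absolutely for small $z$. Rearranging it, we get
\begin{multline*}
H(z)=\sum_{k\ge0}\frac{(\eps)_k(A)_k(p_2)_k}{(B)_k(C)_k\,k!}\Big(\frac z{1-z}\Big)^k\\
\times\Fb\hpar{A+k;\,p_1,\,p_2+k;\,q_1,\,q_2+\eps+k}{B+k;\;C+k}{z,\frac z{z-1}}.
\end{multline*}
Apply \eqref{det1} to each term, with $A+k$ and the matrices $P$, $Q+k$, $S+k$. This gives \eqref{seven}.

\paragraph{Part (ii).}
We use the Galois theory of linear differential equations \cite{PS}. For a Fuchsian system, the Galois group is the Zariski closure of the monodromy group, and invariant subspaces of solutions correspond to subsystems over $\CC(z)$. The use of a torus in Step 2 is in the spirit of \cite[Chapter 1]{Kat}. The argument of Step 3 goes back to Singer \cite{Sin}.

Write $\equiv$ for congruence modulo $\QQ+\QQ\eps$. The six numbers $p_\nu,q_\nu$ are linearly independent over $\QQ$ modulo this space, and $2A\equiv\sigma_0+\sigma_1+\sigma_2$.

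\medskip\noindent{\em Step 1: the monodromy of \eqref{system} is irreducible.}
Suppose there is an invariant subspace of dimension $k$, with $0<k<6$. The determinants of the three local monodromies on it have product $1$. So we can select $k$ entries from each of the three lists \eqref{exponents} with total sum in $kA+\ZZ$. Let the four distinct entries of the $\nu$th list be selected $a_\nu,b_\nu,c_\nu,d_\nu$ times, and put $\delta=\sum(c_\nu-d_\nu)$. Then
\[
\sum_\nu\big((a_\nu+d_\nu)\,p_\nu+(b_\nu+d_\nu)\,q_\nu\big)\equiv(k-\delta)A,
\]
so that $a_\nu+d_\nu=b_\nu+d_\nu=(k-\delta)/2$. Since $a_\nu+b_\nu+c_\nu+d_\nu=k$, it follows that $c_\nu-d_\nu=\delta$ for each $\nu$. Summing over $\nu$ gives $\delta=3\delta$. Hence $\delta=0$, and $k$ is $2$ or $4$.

Keep $\eps$ fixed. An automorphism of $\CC$ over $\QQ(\eps)$ carries $(A,B,p_1,q_1,p_2,q_2)$ to any other algebraically independent tuple, and it carries subsystems to subsystems. So an invariant subspace of dimension $k$ exists for a dense set of tuples. The monodromy matrices depend continuously on the parameters, and the Grassmannian is compact. Hence such a subspace exists for every tuple.

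Consider a tuple with $p_2=0$ and with $A,p_0,q_0,p_1,q_1$ linearly independent over $\QQ$ modulo $\QQ+\QQ\eps$. Then $q_2\equiv2A-\sigma_0-\sigma_1$. The span $\Pi'$ of $n_2,n_0n_2,n_1n_2$ is invariant under all $R_\nu$, so \eqref{system} is an extension of two systems of rank $3$. Up to $\equiv$, the eigenvalues of $-R_\nu$ are as follows:
\[
\begin{array}{c|ccc}
&\nu=0&\nu=1&\nu=2\\ \hline
\Pi'&p_0,\;q_0,\;\sigma_0-A\quad&p_1,\;q_1,\;\sigma_1-A\quad&q_2,\;q_2,\;A\\
\Pi/\Pi'&p_0,\;q_0,\;A&p_1,\;q_1,\;A&0,\;0,\;q_2-A
\end{array}
\]
A reducible system of rank $3$ has a subsystem or a quotient of rank $1$. That would give entries $r_0,r_1,r_2$ in one row, one from each column, with $r_0+r_1+r_2\equiv A$. In the first row this requires $r_0+r_1\equiv0$ or $r_0+r_1\equiv\sigma_0+\sigma_1-A$. In the second row it requires $r_0+r_1\equiv A$ or $r_0+r_1\equiv\sigma_0+\sigma_1$. None of these holds. So the monodromy has two composition factors of dimension $3$, and no invariant subspace of dimension $2$ or $4$. This contradiction proves irreducibility.

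The nonzero coordinate $z^AH$ therefore satisfies an irreducible equation of order $6$, equivalent to \eqref{system}. Hence $H$ also satisfies an irreducible equation of order $6$.

\medskip\noindent{\em Step 2: the Galois group.}
Let $G$ be the Galois group of \eqref{system}, with identity component $G^\circ$ and Lie algebra $\mathfrak g$. Let $M$ be any of the three local monodromies. By \eqref{exponents}, no quotient of two distinct eigenvalues of $M$ is a root of unity. So $M$ is a polynomial in $M^m$ for every $m\ge1$. Some power $M^m$ lies in $G^\circ$. Hence a $G^\circ$-invariant subspace is invariant under the monodromy, and $G^\circ$ is irreducible. Consequently the traceless elements of $\mathfrak g$ form a semisimple Lie algebra $\mathfrak s$ that acts irreducibly on $\CC^6$.

Now let $M$ be the monodromy at $z=0$. Its semisimple part lies in $G$. So, in an eigenbasis, $\mathfrak g$ contains every matrix $\diag(x_1,x_1,x_2,x_2,x_3,x_4)$ whose entries satisfy all integer linear relations that hold modulo $\ZZ$ among $p_0$, $q_0$, $A$, $\sigma_0-A+\eps$. Any such relation is a multiple of $x_1+x_2-x_3-x_4=0$. Hence
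\[
\diag(0,0,0,0,1,-1)\in\mathfrak s.
\]
The irreducible semisimple subalgebras of $\mathfrak{gl}_6$ are $\mathfrak{sl}_6$, $\mathfrak{sp}_6$, $\mathfrak{so}_6$, and those given by ${\rm Sym}^5\CC^2$, by ${\rm Sym}^2\CC^3$, or by a tensor product $\CC^2\otimes\CC^3$. On the two symmetric powers, a nonzero semisimple element has a kernel of dimension at most $2$. On the tensor product its eigenvalues are $\pm x+y_l$ with $l=1,2,3$. Then at most three of them vanish if $x\ne0$, and all multiplicities are even if $x=0$. So $\mathfrak s$ is $\mathfrak{sl}_6$, $\mathfrak{sp}_6$ or $\mathfrak{so}_6$.

In the last two cases $M$ normalizes $\mathfrak s$, so it multiplies the invariant bilinear form by a scalar $\omega$. The map $x\mapsto\omega/x$ then permutes the eigenvalues of $M$ and preserves their multiplicities. It cannot fix two distinct eigenvalues, as their quotient would be $-1$. So it interchanges the two double eigenvalues, and also the two simple ones. Thus $e^{2\pi{\rm i}\sigma_0}=\omega=e^{2\pi{\rm i}(\sigma_0+\eps)}$, and $\eps\in\ZZ$. We conclude that $\mathfrak s$ is always simple of dimension at least $15$, and that $\mathfrak s=\mathfrak{sl}_6$ if $\eps\notin\ZZ$.

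\medskip\noindent{\em Step 3: lower bounds.}
Put $d=d(H)$. There is a finite extension $\Bbbk$ of $\CC(z)$ such that $z^AH$ lies in the Picard--Vessiot field $\mathcal K$ of finitely many equations of order at most $d$ over $\Bbbk$. The Galois group $\widetilde G$ of $\mathcal K/\Bbbk$ embeds in a product of copies of ${\rm GL}_d$.

Over $\Bbbk$, the Galois group of the sixth order equation for $z^AH$ still contains $G^\circ$, so this equation stays irreducible. The $\widetilde G$-orbit of $z^AH$ therefore spans its whole solution space, which thus lies in $\mathcal K$. Hence the Lie algebra of $\widetilde G$ maps onto $\mathfrak g$. By Levi's theorem it contains a copy of $\mathfrak s$. Being simple, $\mathfrak s$ embeds in $\mathfrak{gl}_d$. So $d\ge4$ always, and $d\ge6$ if $\eps\notin\ZZ$.

\medskip\noindent{\em Step 4: upper bounds.}
Step 1 gives $d(H)\le6$. If $\eps\in\ZZ_{\le0}$, the sum \eqref{seven} terminates. Each entry of a matrix Gauss function satisfies a scalar equation of order at most $4$, so $d(H)\le4$.

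If $\eps$ is a positive integer, let $\widehat H$ be the function $H$ with $C$ replaced by $C-1$. Then
\[
(C-1)\,z^A\widehat H=\langle C-1+i+j\rangle\ne0.
\]
By Step 1, the $\CC(z)$-span of the functions $\langle\phi\rangle$, $\phi\in\Pi$, is a simple differential module. It is therefore spanned by $z^A\widehat H$ and its derivatives. So $H$ is a $\CC(z)$-linear combination of $\widehat H$ and its derivatives. The derivative of a solution of an equation of order at most $d$ again solves such an equation, whence $d(H)\le d(\widehat H)$. Induction on $\eps$ gives $d(H)\le4$, and the theorem is proved.

\end{document}
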